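# Universal low-temperature properties of quantum ferromagnetic chains with infinite spin stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that quantum Heisenberg ferromagnetic chains with exchange decaying as $r^{-1-\alpha}$, $1<\alpha<2$, have a universal low temperature equation of state. A nonlocal sigma model replaces the quantum rotor of short range chains. The scaling function is independent of the spin, both for rings and for the infinite chain, and the susceptibility diverges as $T^{-\alpha/(\alpha-1)}$ with a universal amplitude.

---

Takahashi, Nakamura and Sachdev [1], building on Refs. [2,3], argued that the low temperature magnetization of a ferromagnetic chain is one function of two dimensionless ratios, whatever the spin. They computed this function from the spectrum of a quantum rotor. Their theory needs a finite stiffness $\rho_s\propto\sum_i i^2J(i)$, which for $J(i)\sim|i|^{-1-\alpha}$ means $\alpha>2$. For $1<\alpha<2$ the chain is still disordered at $T>0$, but $\rho_s$ is infinite and the continuum action is nonlocal. We treat this whole range.

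Let $K(r)=c_\alpha|r|^{-1-\alpha}$, normalized by $\int K(r)(1-\cos kr)\,dr=|k|^\alpha$. Consider the ring of $N$ sites with

$$
\mathcal H=-\sum_{i<j}J_N(i-j)\,\mathbf S_i\cdot\mathbf S_j-H\sum_iS^z_i,\qquad J_N(i)=\sum_{k\in\mathbb Z}J(i+kN).
$$

We assume $H\ge0$, $J(i)=J(-i)>0$, and $S^2J(i)/K(i)\to\rho\in(0,\infty)$ as $|i|\to\infty$. The $\mathbf S_i$ are quantum spins with any fixed $S$, or classical vectors of length $S$. The natural length and the dimensionless ratios are

$$
\xi=(\rho/T)^{1/(\alpha-1)},\qquad g=SH\xi/T,\qquad q=\xi/N. \tag{1}
$$

Spin waves give a first orientation. For $M=\langle S_0^z\rangle$ and $N=\infty$ they predict $1-M/S\approx\int(|k|^\alpha+g)^{-1}dk/2\pi$. This depends only on $g$, but it diverges as $g\to0$, so the crossover is not perturbative.

Nakano and Takahashi [4] studied these chains in the modified spin-wave approximation, and Kosterlitz [5] treated the classical model near $\alpha=1$ by the renormalization group. Rigorous low temperature results for quantum ferromagnets include the leading free energy of the nearest-neighbor chain [6] and of planar models with long range exchange [7], and spontaneous magnetization in $d\ge3$ [8]. None of them determines this crossover. We shall prove the following.

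**Theorem.** *Let $1<\alpha<2$. There are functions $\phi_\alpha(g,q)$ and $\chi_\alpha(q)$, depending only on $\alpha$, with the following properties. Let $T\to0$ along any sequence on which the ratios (1) tend to finite limits $g,q\ge0$.*

*(i) The magnetization satisfies $M/S\to\phi_\alpha(g,q)$.*

*(ii) The limit $\chi_\alpha(q)=\lim_{g\to0}\phi_\alpha(g,q)/g$ exists, is positive and finite, and*

$$
\frac{\partial M}{\partial H}\Big|_{H=0}\sim\chi_\alpha(q)\,S^2\rho^{1/(\alpha-1)}\,T^{-\alpha/(\alpha-1)}. \tag{2}
$$

*(iii) If $q>0$, all correlations of $\mathbf S_i/S$, smeared on the scale $\xi$, converge to those of a random continuous loop on the unit sphere. Its law depends only on $\alpha,g,q$.*

Since the sequence is arbitrary, $q=0$ includes taking $N\to\infty$ first, and the functions are continuous at $q=0$. Formally, the limiting field has weight $\exp[-\frac12(n,\Lambda n)+g\int n^z]$, where $\Lambda=(-\partial_x^2)^{\alpha/2}$ and $(\cdot,\cdot)$ is the $L^2$ pairing. We first show that every limit of the quantum chain obeys the Ward identities of this theory. We then show that these identities, with two fluctuation bounds, fix the answer. Positive constants $C,c$ may change from line to line.

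We begin with two inequalities on the lattice. Put $s_i=\mathbf S_i/S$ and place site $i$ at $x=ai$, where $a=1/(qN)$ if the limit $q$ is positive and $a=1/\xi$ otherwise. The ring becomes a circle of length $L=1/q$, or the line. Write

$$
B=-\mathcal H/T=\sum_{i<j}w_{ij}\,s_i\cdot s_j+(g+o(1))\,a\sum_is_i^z .
$$

The couplings $S^2J(i)/T$ are comparable to $a^2K(ai)$, and asymptotic to it for large $|i|$ and small $T$. Also $a/T=O(a^{2-\alpha})\to0$.

Define the convex function $\Psi(A)=\ln\mathrm{Tr}\,e^{B+A}-\ln\mathrm{Tr}\,e^B$. The first inequality is of diamagnetic type (compare Ref. [9] for classical abelian models):

$$
\Psi\Big(\sum\mathbf c_{ij}\cdot s_i\times s_j\Big)\le3\sum\frac{|\mathbf c_{ij}|^2}{w_{ij}},\qquad
\Psi\Big(-\sum c_{ij}\,s_i\cdot s_j\Big)\le0\quad(0\le c_{ij}\le w_{ij}). \tag{3}
$$

To prove it, quantize along a coordinate axis $e$. If $e\ne e_z$, choose phases so that $s^z=(s^++s^-)/2$. The off-diagonal elements of $B$ are then nonnegative. By the Trotter formula, the trace cannot decrease when the coefficients of $s_i^+s_j^-$ and $s_i^\pm$ are replaced by upper bounds on their moduli. For classical spins this follows by expanding in $s^\pm$ and integrating over azimuths.

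A term $c\,e\cdot s_i\times s_j$ changes the transverse coupling from $w$ to $w\pm ic$, of modulus at most $w+c^2/2w$. Since $\|s_i^\perp\cdot s_j^\perp\|\le2$, such terms give $\Psi\le\sum c^2/w$. A term $-c\,s_i^\perp\cdot s_j^\perp$ with $0\le c\le2w$ does not increase the modulus. Averaging over the three axes by convexity gives (3).

The second inequality controls noncommutativity. Let $A$ be a sum of Hermitian one-site and two-site terms whose norms add up to at most $\delta\le1/4$ at each site. Let the terms of $B$ that do not commute with $A$ have total norm $b$. Then

$$
\ln\langle e^A\rangle\le\Psi(A)+Cb\delta^2. \tag{4}
$$

Indeed, $e^Ae^B$ is the time-ordered exponential of $A+e^{tA}Be^{-tA}$ over $0\le t\le1$. In its Trotter product the anti-Hermitian parts give unitary factors. Hölder's inequality for traces therefore yields

$$
\mathrm{Tr}\,e^Ae^B\le\max_t\mathrm{Tr}\exp[A+\cosh(t\,\mathrm{ad}_A)B].
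$$

Each commutator adds at most one site, so $\|\mathrm{ad}_A^kB\|\le b(2\delta)^k(k+1)!$. Summing over even $k\ge2$ proves (4). For classical spins no error term is needed.

The smeared spins $a\sum_if(ai)\cdot s_i$ have norm at most $\int|f|+o(1)$ and commutators $O(a)$. Along a subsequence their moments therefore converge to those of a translation invariant probability measure $\mu$ on fields with $|n(x)|\le1$. We call $\mu$ a *limit measure* and write $\mathbb E$ for its expectation.

Say that a random variable $X$ has *size* $v$ if $\mathbb Ee^{|X|^2/v^2}\le2$. Set $h=(\alpha-1)/2$ and

$$
\Lambda_\epsilon n(x)=\int_{|r|>\epsilon}K(r)\,[n(x)-n(x+r)]\,dr .
$$

**Lemma 1.** *Every limit measure is carried by continuous unit vector fields and has the following properties, with $C$ depending only on $\alpha$.*

*(A) The oscillation of $n$ on an interval $I$ with $|I|\le L/2$ has size $C|I|^h$.*

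*(B) Let $c(x,r)$ be bounded, piecewise continuous and of bounded support, with $0<r<L/2$. Then $\iint c\cdot n(x)\times n(x+r)$ has size $C(\iint|c|^2/K)^{1/2}$.*

*(C) For smooth compactly supported $b$, the limit $(b,n\times\Lambda n):=\lim_{\epsilon\to0}(b,n\times\Lambda_\epsilon n)$ exists in $L^2(\mu)$. For polynomials $F$ in smoothly smeared fields,*

$$
\mathbb E\,dF[b\times n]=\mathbb E\,F\,\big(b,\,n\times(\Lambda n-ge_z)\big). \tag{5}
$$

*Proof.* For (B), apply (3) and (4) to real multiples of the lattice version of the integral. Here $\delta=O(a)$ and $b=O(1/aT)$, so the error in (4) is $O(a/T)\to0$.

We next show that $|n|=1$. Let $s_I,s_{I'}$ be the average spins of adjacent blocks of $m\le\min(\xi,N/4)$ sites each. Bonds inside a block commute with both averages. Since $\sum|i|J(i)<\infty$, the noncommuting terms of $B$ have total norm $O(1/T)$. Put

$$
v_m^2=Tm^{\alpha-1}+1/(Tm^2).
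$$

Apply (3) and (4) to $\pm\theta\,e\cdot s_I\times s_{I'}$ and to $-\theta\,s_I\cdot s_{I'}$, with $\theta=c/v_m$. The exponential moments are bounded, and hence

$$
\langle|s_I\times s_{I'}|^2\rangle\le Cv_m^2,\qquad\langle(s_I\cdot s_{I'})_-\rangle\le Cv_m .
$$

The operators $|s_I|$, $|s_{I'}|$ and $s_I\cdot s_{I'}$ commute, and

$$
0\le|s_I|^2|s_{I'}|^2-(s_I\cdot s_{I'})^2=|s_I\times s_{I'}|^2+O(m^{-2}).
$$

Also

$$
|s_{I\cup I'}|\ge\tfrac12(|s_I|+|s_{I'}|)-\big(|s_I||s_{I'}|-s_I\cdot s_{I'}\big)^{1/2}. \tag{6}
$$

Doubling a block therefore lowers $\langle|s_I|\rangle$ by at most $Cv_m^{1/2}$.

To start this recursion, note that $\sum_{j\ne0}w_{0j}\langle1-s_0\cdot s_j\rangle\le C\ln(1/T)$. For quantum spins the excitation energy is at most $T$ times the entropy. For classical spins, bound the partition function below by restricting all spins to a cap of radius $\sqrt T$. It follows that

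$$
1-\langle|s_I|^2\rangle\le CTm^\alpha\ln(1/T).
$$

Take $m_0\asymp T^{-b_0}$ with $1/2<b_0<1/\alpha$. Since $|s_I|\le1+C/m$, we have $\langle|s_I|\rangle\to1$ at $m=m_0$, while $Tm_0^2\to\infty$. Summing the losses over successive doublings gives $\mathbb E|n_I|\ge1-C|I|^{h/2}$ for the average of $n$ over any short interval. By Lebesgue differentiation, $|n|=1$ almost everywhere.

For (A), let $n_1,n_2$ be the averages over the two halves of a dyadic subinterval of $I$ of depth $k$. Put $\varepsilon_k=\lambda(k+1)(2^{-k}|I|)^h$. By (B) and the limit of the second bound in (3), the inequalities

$$
|n_1\times n_2|\le\varepsilon_k,\qquad n_1\cdot n_2\ge-\varepsilon_k
$$

hold for all these subintervals, except with probability $Ce^{-c\lambda^2}$. Suppose they hold and that $\lambda|I|^h$ is below a small constant. Iterating (6) to infinite depth, where $|n|=1$, shows that all the averages have length at least $1/2$. The angle between $n_1$ and $n_2$ is then at most $C\varepsilon_k$. Summing over $k$ bounds the oscillation by $C\lambda|I|^h$. For larger $\lambda$ this bound is trivial. This proves (A), and continuity follows by the Borel–Cantelli lemma.

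The limit in (C) exists by (B), because

$$
(b,n\times\Lambda_\epsilon n)=\int dx\int_\epsilon^\infty dr\,K(r)\,[b(x+r)-b(x)]\cdot n(x)\times n(x+r). \tag{7}
$$

On the lattice, let $X$ be the derivation with $Xs_i=b(ai)\times s_i$. Invariance of the trace under local rotations gives $\langle XF\rangle=-\langle F;XB\rangle$, where the semicolon denotes the untruncated Duhamel product.

Split $XB=A^<+A^>$, where $A^<$ contains the exchange terms of length at most $\epsilon$. By (3), $\Psi(\theta A^<)\le C\theta^2\epsilon^{2-\alpha}$. Expanding at $\theta=0$ gives $\langle A^<;A^<\rangle\le C\epsilon^{2-\alpha}$, so this part contributes $O(\epsilon^{1-\alpha/2})$ by the Schwarz inequality. The operator $A^>$ is bounded at fixed $\epsilon$, and Hölder's inequality gives

$$
|\langle F;A^>\rangle-\langle FA^>\rangle|\le\|[B,F]\|\,\|A^>\|=O(a/T).
$$

Letting $T\to0$ and then $\epsilon\to0$ proves (5). ∎

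Neither $S$ nor the short distance form of $J$ appears in Lemma 1. To compare two limit measures, we observe $n$ through weak noise at a short length $\ell$, a device familiar from stochastic localization [10]. Given the observation, the remaining fluctuations are small and can be treated perturbatively.

Measure lengths in units of $\ell$, and put $\eta=\ell^h\to0$. The sizes in (A) and (B) gain a factor $\eta$. The right side of (5) gains a factor $\eta^{-2}$, and $g$ becomes $g\ell^\alpha$. Fix an integer $\kappa>1+1/h$ and set

$$
\omega=\eta^{-1/20},\qquad R=\eta^{-\kappa-2},\qquad\Omega=\eta^{-3}|D|.
$$

On the line, $D=[-R^2,R^2]$, and $D'$ is $D$ shortened by 10 at each end. On the circle, $D$ and all subintervals used below are the whole circle, and all spatial cutoffs equal 1.

Choose $\Gamma$ large in terms of $\alpha,\kappa$, and then an even integer $p$ large in terms of $\Gamma$. In particular we require $3\Gamma/p<h$, $\eta^{-3\Gamma/p}\le\omega$ and $\Omega^{1/p}\le\omega$. Constants may depend on these choices but not on $\eta$. Define

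$$
\|u\|_I^p=\int_Idx\,\Big(|u(x)|^p+\int_{-1}^1\frac{|u(x+r)-u(x)|^p}{|r|^{hp}}\,dr\Big).
$$

Let $Q$ be convolution with a smooth even probability density supported in $[-1,1]$. The observation is $f=Q[1_D(Qn+\eta\dot W)]$, where $\dot W$ is independent white noise. By the Cameron–Martin formula, its law $\mathbb P_\mu$ has density

$$
Z^0_\mu(f)=\mathbb E\,e^{\mathcal A},\qquad\mathcal A=\eta^{-2}\Big[(f,n)-\tfrac12\int_D|Qn|^2\Big],
$$

relative to the law $\mathbb P_0$ of the noise alone.

Call a smooth $f$, supported within distance 1 of $D$, *regular* if $|f|\le2$ everywhere and

$$
\big||f|-1\big|+|f'|+|f''|\le C_0\eta\omega
$$

within distance 1 of $D'$. Here $C_0$ is any fixed constant. For regular $f$ put

$$
\bar n=\frac f{|f|},\qquad u=\frac{n-\bar n}\eta,\qquad V=\omega^{-3p}\|u\|_{D'}^p,\qquad Z_\mu(f)=\mathbb E\,e^{\mathcal A-V}.
$$

Write $\tilde{\mathbb E}$ for the expectation with weight $e^{\mathcal A-V}/Z_\mu$. The penalty $V$ keeps the fluctuations small even when $f$ is unlikely under $\mathbb P_\mu$. Let $D''$ be $D$ shortened at each end by $R_1=10(p+\kappa)R$.

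**Lemma 2.** *If $f$ is regular and $Z_\mu(f)\ge e^{-\Omega}$, then*

$$
\omega^{-3p}\,\tilde{\mathbb E}\|u\|_{D''}^{p-1}=O(\eta^{\kappa+2}),\qquad\tilde{\mathbb E}\,u(x)=u_*(x)+O(\eta^\kappa)\quad(x\in D''). \tag{8}
$$

*Here $u_*(x)$ does not depend on $\mu$, and depends on $f$ only within distance $R_1$ of $x$.*

*Proof.* We integrate by parts repeatedly, as in the low temperature expansions of Ref. [11], and organize the steps by Stein's method [12].

Let $\Delta_j$, $j\ge0$, be the Littlewood–Paley projections, and put $u_j=\Delta_ju$ and $\sigma=h-1/p$. The norm $\|u\|$ over the whole space is equivalent to $(\sum_j2^{j\sigma p}\|u_j\|_{L^p}^p)^{1/p}$. Let $\|\cdot\|_-$ be this Besov norm with $\sigma-\alpha$ in place of $\sigma$. Put $\mathcal M=\Lambda+Q^2$ and $G=\mathcal M^{-1}$. We use the standard bounds [13]

$$
\|uv\|\le C\|u\|\|v\|,\qquad\sum_j\|u_j\|_{L^\infty}\le C\|u\|,\qquad\|Gu\|\le C\|u\|_-\le C\|u\|_{W^{-1,p}}.
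$$

The bound on $G$ is the Marcinkiewicz multiplier theorem, and the last step uses $\alpha-\sigma>1$. Multiplication by a $C^2$ function is bounded in both norms.

The density of $\tilde{\mathbb E}$ is at most $e^{2\Omega-V}$. Thus a variable of size $v$ under $\mu$ has all its $L^k$ norms $O(v\sqrt\Omega)$ under $\tilde{\mathbb E}$. Moreover $\|u\|_{D'}\le2\omega^4$, apart from an event whose contributions below are smaller than any power of $\eta$.

*The Ward identity.* Let $I$ be an interval whose $4R$-neighborhood $I^+$ lies in $D'$. Choose cutoffs $\zeta,\zeta_+$ supported within $3R$ of $I$, with first and second derivatives $O(1/R)$. We require $\zeta=1$ within distance 2 of $I$, and $\zeta_+=1$ within distance $R$ of $\operatorname{supp}\zeta$. Put $\tilde u=\zeta_+u$ and $P=1-\bar n\bar n^{\mathsf T}$. For $v$ supported in $\operatorname{supp}\zeta$ define

$$
\Sigma v=(\bar n\times v)\times n=Pv+\eta(\bar n\times v)\times\tilde u,\qquad\partial_vF=dF[\Sigma v],
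$$

where $F$ is now a function of $u$.

By (A), local norms of $n$ have all moments. Approximating the identity by finite rank smoothing operators therefore extends (5) to local $C^1$ functions with polynomially bounded derivative. Taking $b=\bar n\times v$ and including the weight gives

$$
\tilde{\mathbb E}\big[\partial_v\Phi+\Phi\,(v,\tau)-\Phi\,\partial_vV\big]=0,\qquad
\tau=\eta^{-1}\big[n\times(f+g\ell^\alpha e_z-\mathcal Mn)\big]\times\bar n. \tag{9}
$$

Put $\eta y=f+g\ell^\alpha e_z-\mathcal M(\zeta_+\bar n)$. On $\operatorname{supp}\zeta$, regularity gives $|y|\le C\omega$, and

$$
\tau=P(y-\mathcal M\tilde u)+\eta\big[\tilde u\times(y-Q^2\tilde u)-\tilde u\times\Lambda\tilde u\big]\times\bar n+O(R^{-\alpha}/\eta). \tag{10}
$$

*The singular product.* With $\epsilon_j=(\eta2^{-j})^\Gamma$, write

$$
\tilde u\times\Lambda\tilde u=\mathcal N+\mathcal R,\qquad\mathcal N=\sum_j\Delta_j(\tilde u\times\Lambda_{\epsilon_j}\tilde u).
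$$

To bound $\mathcal R$, substitute $\eta\tilde u=\zeta_+n-\zeta_+\bar n$ in $(b,\tilde u\times(\Lambda-\Lambda_\epsilon)\tilde u)$. By (7) and (B), the term quadratic in $n$ has size at most $C\eta^{-2}\epsilon^{1-\alpha/2}\|b'\|_{L^2}$. In the other terms $\Lambda-\Lambda_\epsilon$ can be moved onto a smooth factor, giving $O(\eta^{-2}\epsilon^{2-\alpha}\|b\|_{W^{2,1}})$.

Taking for $b$ the kernel of $\Delta_j$ shows that $\mathcal R(x)$ has size $C\eta^{-2}\sum_j4^j\epsilon_j^{1-\alpha/2}$. For large $\Gamma$ this is below $\eta^{\kappa+1}\Omega^{-1/2}$. Hence $\|\zeta\mathcal R\|_{L^p}=O(\eta^\kappa)$ in every $L^k$ norm under $\tilde{\mathbb E}$.

We claim that the symmetric bilinear form associated with $\mathcal N$ obeys

$$
\|\mathcal N(u,v)\|_-\le C\omega\|u\|\|v\|. \tag{11}
$$

Use the paraproduct decomposition [13] into pieces $u_i,v_k$. Second differences give $\|\Lambda_\epsilon v_k\|_{L^r}\le C2^{k\alpha}\|v_k\|_{L^r}$, uniformly in $\epsilon$. Pairs with $\max(i,k)\le j+5$ therefore contribute to the $j$th term, in $L^p$, at most

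$$
C2^{j\alpha}\sum_{|i-j|\le5}\big(\|u_i\|_{L^p}\|v\|+\|v_i\|_{L^p}\|u\|\big),
$$

which satisfies (11).

The remaining pairs have $|i-k|\le3$. For them, polarize (7) and use

$$
u(x)\times v(x')+v(x)\times u(x')=u(x)\times[v(x')-v(x)]+v(x)\times[u(x')-u(x)].
$$

Their pairing with $b$ is at most

$$
C\|b'\|_{L^{p/(p-1)}}\min(2^i,1/\epsilon_j)^{2h}\,\|u_i\|_{L^{2p}}\|v_k\|_{L^{2p}}.
$$

Bernstein's inequality bounds the product of the last two factors by $C2^{-i(2h-3/p)}\|u\|\|v\|$. These pairs thus contribute at most $C2^j\epsilon_j^{-3/p}\|u\|\|v\|$. After multiplication by $2^{j(\sigma-\alpha)}$ this is summable, because $\alpha-1-\sigma>h>3\Gamma/p$. This proves (11).

*Reduction to a Gaussian.* For smooth $c$,

$$
[\Lambda,c]v(x)=v\Lambda c(x)-\int K(r)\,[c(x+r)-c(x)]\,[v(x+r)-v(x)]\,dr.
$$

Since $\int K(r)|r|\min(1,|r|)\,dr<\infty$, duality gives

$$
\|[\zeta P,\mathcal M]\tilde u\|_{W^{-1,p}}\le C\eta\omega\|\tilde u\|. \tag{12}
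$$

Also $|n|=1$ implies $Pu=u+\frac12\eta|u|^2\bar n$.

Let $\psi$ be an independent three-component Gaussian field of covariance $G$, with expectation $\mathsf E$. Its increments have variance $O(|r|^{2h})$, so $\|\zeta\psi\|=O(\omega)$ in every $L^k$ norm. In (9) take $v=\zeta\psi$ and $\Phi=\partial_vF$, and average over $\psi$. Here $\psi$ is first mollified, and the bounds above allow the mollifier to be removed. We obtain

$$
\tilde{\mathbb E}\,\mathcal LF=\tilde{\mathbb E}\,\mathsf E\big[\partial_{\zeta\psi}F\;\partial_{\zeta\psi}V\big],\qquad
\mathcal LF=\mathsf E\,\partial_{\zeta\psi}^2F+dF[\Sigma\zeta G\zeta\tau]. \tag{13}
$$

Insert (10), and write $G\zeta P\mathcal M\tilde u=\zeta Pu+G[\zeta P,\mathcal M]\tilde u$. The result is

$$
\mathcal LF=\mathsf E\,d^2F[\Sigma\zeta\psi,\Sigma\zeta\psi]+dF\big[\bar u-\zeta^2u+\mathcal E(\tilde u)+\varrho\big]. \tag{14}
$$

Here $\bar u=\zeta PG\zeta Py$ has norm $O(\omega^2)$. The term $\varrho$ comes from $\mathcal R$ and the last term of (10), and $\|\varrho\|=O(\eta^\kappa)$ in every $L^k$ norm.

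The map $\mathcal E$ is a polynomial that does not depend on $\mu$. Each of its terms contains either the commutator (12) or an explicit factor $\eta$. The largest bound is $C\eta\omega\|\tilde u\|^2$, from (11). Hence on any ball $\|\tilde u\|\le C\omega^4$, the map $\mathcal E$ and its derivatives are $O(\eta\omega^{10})=O(\eta^{1/2})$. All the vectors in (14) are supported in $\operatorname{supp}\zeta$.

*The penalty is negligible.* Take $F=\|u\|_{D'}^p$. The right side of (13) is then nonnegative, and

$$
dF[\zeta^2u]\ge p\|u\|_I^p-CR^{-1}\|u\|_{I^+}^p .
$$

Put $W(I)=\max(1,\omega^{-2p}\tilde{\mathbb E}\|u\|_I^p)$. Equation (14) and Hölder's inequality give $W(I)\le C\,W(I^+)^{1-1/p}$.

Start from $W(D')\le C\omega^{2p}$ and iterate $2p$ times. On $D'$ shortened by $8pR$ at each end we get $W\le C\omega^{p/2}$. On that interval $\omega^{-3p}\tilde{\mathbb E}\|u\|^{p-1}\le C\omega^{-p/2}$, which proves the first part of (8) for large $p$. It also makes the right side of (13) $O(\eta^\kappa)$ whenever $dF$ is bounded and $I^+$ lies in that interval.

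*Iteration.* Let $F$ depend only on $u|_I$, and have derivatives of orders $1,\dots,k$ bounded by 1, with $k\ge3$. Define

$$
F_t(u)=\mathsf E\,F\big(e^{-t}u+(1-e^{-t})\bar u+\sqrt{1-e^{-2t}}\,P\zeta\psi\big),\qquad U=\int_0^\infty(F_t-F_\infty)\,dt .
$$

Then $U$ depends only on $u|_I$ and has the same derivative bounds. Gaussian integration by parts gives

$$
\mathsf E\,d^2U[P\zeta\psi,P\zeta\psi]+dU[\bar u-u]=F_\infty-F.
$$

Subtract this from (14) for $U$, and use (13). Discard $\varrho$, and cut off the remaining difference with a smooth function of $\|\tilde u\|^p/\omega^{4p}$. We find

$$
\tilde{\mathbb E}F=F_\infty+\tilde{\mathbb E}F^{(1)}+O(\eta^\kappa). \tag{15}
$$

The function $F^{(1)}$ depends only on $u|_{I^+}$. It and its first $k-2$ derivatives are $O(\eta^{1/2})$. Neither the number $F_\infty$ nor the function $F^{(1)}$ depends on $\mu$. Start with a component of $u(x)$, for which $k$ is arbitrary, and apply (15) $2\kappa$ times. This proves the second part of (8). ∎

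We can now compare limits of different chains.

**Lemma 3.** *Let $\mu,\nu$ be limit measures with the same $\alpha,g,q$. Uniformly over events $E$,*

$$
\mathbb P_\mu(E)\le e^{\Theta}\,\mathbb P_\nu(E)+o(1),\qquad\Theta=C\eta^{\kappa-1}|D|=o(\ell|D|). \tag{16}
$$

*Proof.* Consider the joint law of $n$ and $f$. By (A), the suprema of $|f-n|$, $|f'|$ and $|f''|$ over unit intervals near $D'$ have size $C\eta$. Thus $f$ is regular with $C_0=1$ with probability tending to 1. On this event (A) bounds the mean of $V$ by $C|D|\omega^{-2p}\to0$.

Call $f$ *$\mu$-typical* if in addition $Z_\mu(f)\ge Z_\mu^0(f)/2$. Since $Z_\mu\le Z_\mu^0$, the preceding bounds imply

$$
\int_{\mu\text{-typical}}Z_\mu\,d\mathbb P_0\to1. \tag{17}
$$

Let $f_0$ be $\mu$-typical and $f_1$ be $\nu$-typical. We join them through regular functions. Take a grid of spacing about $c/\eta\omega$, so that $\bar n_0$ and $\bar n_1$ turn by less than $1/10$ between neighboring points. At each grid point $x_k$ choose a unit vector orthogonal to both.

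Consecutive vectors lie outside the two caps of angular radius $\pi/4$ around $-\bar n_0(x_k)$ and $-\bar n_1(x_k)$. On the sphere they can be joined outside these caps by a curve of bounded length. Smoothing gives a unit field $\bar n_*$, with derivatives $O(\eta\omega)$, that stays a fixed distance from $-\bar n_0$ and $-\bar n_1$.

Interpolate linearly along $f_0\to\bar n_0\to\bar n_*\to\bar n_1\to f_1$, normalizing in the two middle stages. After reparametrization this is a smooth path $f_t$, $0\le t\le1$. It obeys the regularity bounds with a fixed $C_0$, and its $t$-derivatives and mixed derivatives are bounded.

First consider the circle. As long as $Z_\mu(f_t)\ge e^{-\Omega}$, Lemma 2 gives

$$
\frac d{dt}\ln Z_\mu(f_t)=\eta^{-2}(\dot f_t,\tilde{\mathbb E}n)+\eta^{-1}\tilde{\mathbb E}\,dV[\dot{\bar n}_t]
=\eta^{-2}(\dot f_t,\bar n_t+\eta u_*)+O(\Theta). \tag{18}
$$

The term containing $dV$ is $O(\eta^\kappa)$. Both the initial value of $\ln Z_\mu$ and its derivative are therefore $O(\eta^{-2}|D|)=o(\Omega)$, so the lower bound on $Z_\mu$ persists along the path. The same holds for $\nu$, starting from $t=1$. The main term of (18) is common to both measures. Hence

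$$
Z_\mu(f_0)\,Z_\nu(f_1)\le e^{\Theta}\,Z^0_\mu(f_1)\,Z^0_\nu(f_0). \tag{19}
$$

On the line, take a cutoff $z$ that varies on the scale $R$, is supported well inside $D''$, and equals 1 except within $O(R)$ of the ends. Use the path $f_{tz(x)}(x)$ for $\mu$ and $f_{1-(1-t)z(x)}(x)$ for $\nu$. Both move only inside $D''$, so Lemma 2 applies.

The two paths, and their functions $u_*$, agree outside a set of length $O(R)$. Since $|n|=1$, that set contributes $O(R/\eta^2)=O(\Theta)$ to (18). At the other end of each path use $Z\le Z^0$. Changing a bounded $f$ on a set of length $O(R)$ changes $\ln Z^0$ by $O(R/\eta^2)$. Thus (19) holds on the line too.

Integrate (19) against $\mathbb P_0\otimes\mathbb P_0$ over typical $f_0\in E$ and all typical $f_1$. With (17), this gives (16). ∎

For $q>0$ we have $\ell|D|=L$, so $\Theta\to0$. The laws of the two observations then approach each other in total variation. Since $\sup|f-n|\to0$ in probability, $\mu=\nu$. This proves (iii), and (i) for $q>0$.

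Next we consider $q=0$ and $g>0$. We use the Lee–Yang theorem [14]: for nonnegative exchange, the partition function does not vanish when the site-dependent fields along $z$ all have positive real part. By Hurwitz's theorem it passes from spin $1/2$ to spin $S$, on locking $2S$ spins together, and then to classical spins, on taking $S\to\infty$ [15].

Return to the original unit of length, and let $X_I=a\sum_{ai\in I}s_i^z$. Then $\Psi(\theta X_I)$ is analytic for $|\theta|\le g/2$, with real part at most $|\theta|(|I|+a)$. The Borel–Carathéodory inequality gives

$$
\Psi(\theta X_I)\le\theta\langle X_I\rangle+C\theta^2|I|\qquad(-g/4\le\theta\le g/4).
$$

By (4) this bound passes to $\ln\mathbb E\exp(\theta\int_In^z)$. The average of $n^z$ over $I$ therefore deviates from its mean by a fixed amount with probability at most $2e^{-c|I|}$.

The window $D$ has original length $\ell|D|\to\infty$. The noise in the average of $f^z$ over $D$ has variance at most $\eta^2/|D|$. If $\mu$ and $\nu$ had different magnetizations, this average would define an event with $\mathbb P_\mu(E)\to1$ and $\mathbb P_\nu(E)\le Ce^{-c\ell|D|}$. That contradicts (16), and proves (i) for $q=0$, $g>0$.

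We turn to small $g$, where the limits $H\to0$ and $T\to0$ must be exchanged. Set $H=0$ and define

$$
X=a\sum_is_i^z,\qquad\chi_T=\frac{\langle X^2\rangle}{Na},\qquad\Pi_T(g)=\frac{\ln\langle e^{gX}\rangle}{Na}.
$$

Thus $\Pi_T'(g)$ is $M/S$ at the field $H=gaT/S$. By the Lee–Yang theorem, $\langle e^{gX}\rangle=\prod_k(1+g^2/t_k^2)$ with $t_k$ real. Hence

$$
0\le\Pi_T'(g)\le\chi_T\,g. \tag{20}
$$

The complex rotation bound of McBryan–Spencer and Koma–Tasaki [16] states that, for real $\theta_i$,

$$
\langle s_0^zs_j^z\rangle\le C\exp\Big(\theta_0-\theta_j+2\sum_{i<k}w_{ik}\,[\cosh(\theta_i-\theta_k)-1]\Big).
$$

Take $\theta_i=\gamma\ln(1+a|i|)$, where $1<\gamma<\alpha$ and $|i|$ is the distance from the origin along the ring. Label each bond by the end nearer to the origin. The sum is then at most

$$
C\int dx\int_0^\infty dr\,K(r)\Big[\cosh\Big(\gamma\ln\Big(1+\frac r{1+|x|}\Big)\Big)-1\Big]=C'\int\frac{dx}{(1+|x|)^\alpha}<\infty .
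$$

So $\langle s_0^zs_j^z\rangle\le C(1+a|j|)^{-\gamma}$ and $\chi_T\le C$. With (20), this settles the remaining case $g=q=0$ of (i).

For a lower bound on $\Pi_T$ we use Tóth's cycle representation [17]. Realize each spin as the symmetric part of $2S$ spins $1/2$. The product of $e^B$ and the symmetrizers is a positive combination of permutations. Hence $X$ is distributed as $\sum\pm\lambda$, with independent signs on the cycles of a random permutation. The mass $\lambda$ of a cycle is $a/2S$ times its length.

Let $\lambda_0$ be the mass of the cycle through a given spin at the origin. Then $\chi_T=\mathbb E\lambda_0$, and Jensen's inequality gives

$$
\Pi_T(g)\ge\mathbb E\big[\lambda_0^{-1}\ln\cosh g\lambda_0\big].
$$

If $\lambda_0>r\ge1$, at least half of this mass lies beyond distance $r/5$. Therefore

$$
\mathbb E[\lambda_0;\,\lambda_0>r]\le2a\sum_{a|j|>r/5}\langle s_0^zs_j^z\rangle\le Cr^{1-\gamma}.
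$$

Use $\ln\cosh t\ge t^2/2-t^4/12$ on $\lambda_0\le r=g^{-1/2}$. Together with (20) this gives

$$
0\le\chi_T-2\Pi_T(g)/g^2\le Cg^{(\gamma-1)/2}\qquad(0<g\le1). \tag{21}
$$

The constant is uniform in $T$ and $N$. It is also uniform in $S$ at fixed $w_{ij}$, so (21) holds for classical spins as well [15].

By (i), $\Pi_T(g)\to\int_0^g\phi_\alpha(g',q)\,dg'$. Equation (21) then shows that $\chi_T$ converges to $\lim_{g\to0}2g^{-2}\int_0^g\phi_\alpha$. Since $\phi_\alpha$ is monotone in $g$, this equals $\lim_{g\to0}\phi_\alpha/g$. It is positive by (20) and by (22) below. As $\partial M/\partial H=S^2\chi_T/aT$, this proves (ii).

In the opposite limit $g\to\infty$, at fixed $q$, the spin-wave formula becomes exact:

$$
\phi_\alpha(g,q)=1-\frac{1+o(1)}{\alpha\sin(\pi/\alpha)}\;g^{-(\alpha-1)/\alpha}. \tag{22}
$$

To see this, take $\ell=g^{-1/\alpha}$ and an interval $I$ of length $\ell$. The argument for (3), applied to the field term and followed by (4), gives

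$$
\mathbb E\,e^{\theta n_I^{x,y}}\le e^{\theta^2\eta^2/2},\qquad\mathbb E\,e^{-n_I^z/\eta^2}\le1.
$$

With (A), the variable $u=(n-e_z)/\eta$ thus has size $C$ at each point. All $L^k$ norms of $\|u\|_{D'}$ are $O(\omega)$, so no observation or penalty is needed.

The derivation of (15) now applies with $\mathcal A=V=0$, $f=0$ and $\bar n=e_z$. We may replace $Q^2$ by 1, because $n\times n=0$, and then $\bar u\to0$. Consequently $u(0)$ converges in law and in mean square norm to a two-component Gaussian. Each component has variance

$$
\int\frac{dk}{2\pi}\,\frac1{1+|k|^\alpha}=\frac1{\alpha\sin(\pi/\alpha)}.
$$

Since $1-n^z=\eta^2|u|^2/2$, (22) follows. Different values of $\alpha$ therefore have different scaling functions. Setting $\alpha=2$ formally in (22) and (2) gives the rotor behavior $1-\frac12g^{-1/2}$ and $T^{-2}$ of Ref. [1].

Finally, let $q\to\infty$ at fixed $g/q$. By (A), the zero-field loop shrinks to a point, which is uniformly distributed by rotation invariance. Reweighting by $\exp(g\int n^z)$ gives $\phi_\alpha\to\coth(g/q)-q/g$, the same single-moment law as for finite stiffness [1].

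We have not obtained $\phi_\alpha$ or $\chi_\alpha$ in closed form. The proof also does not reach the marginal exchange $J(i)\sim|i|^{-3}$, where the short bonds are no longer negligible in the Ward identity.

---

[1] M. Takahashi, H. Nakamura and S. Sachdev, Phys. Rev. B **54**, R744 (1996); cond-mat/9602114.

[2] H. Nakamura and M. Takahashi, cond-mat/9401074; H. Nakamura, N. Hatano and M. Takahashi, cond-mat/9501013 and cond-mat/9506087.

[3] N. Read and S. Sachdev, Phys. Rev. Lett. **75**, 3509 (1995).

[4] H. Nakano and M. Takahashi, cond-mat/9311034 and cond-mat/9505066.

[5] J. M. Kosterlitz, Phys. Rev. Lett. **37**, 1577 (1976).

[6] M. Napiórkowski and R. Seiringer, arXiv:1912.01967.

[7] A. Klippel, arXiv:2610.10736.

[8] OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint (2026), github.com/openai/math.

[9] D. Brydges, J. Fröhlich and E. Seiler, Ann. Phys. **121**, 227 (1979); D. van Engelenburg and M. Lis, arXiv:2303.08596.

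[10] R. Eldan, Geom. Funct. Anal. **23**, 532 (2013).

[11] J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb and T. Spencer, Commun. Math. Phys. **78**, 281 (1980); A. Giuliani and S. Ott, arXiv:2302.07299.

[12] A. D. Barbour, Probab. Theory Relat. Fields **84**, 297 (1990).

[13] H. Triebel, *Theory of Function Spaces* (Birkhäuser, 1983); H. Bahouri, J.-Y. Chemin and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations* (Springer, 2011), Ch. 2.

[14] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[15] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[16] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[17] B. Tóth, Lett. Math. Phys. **28**, 75 (1993).
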